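\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bw}{\mathbf w}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\title[Hierarchical coalescence with correlations]{Universality in hierarchical
coalescence processes with correlated initial conditions}
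\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a one-dimensional hierarchical coalescence process, adjacent intervals merge
in successive epochs, the short ones first. Faggionato, Martinelli, Roberto and
Toninelli proved that the rescaled interval length has a universal limit when the
initial lengths are independent and satisfy a tail condition. We remove the
independence assumption. For Gibbsian initial laws, for arbitrary merging rates
and for every tail index $\alpha\in(0,1]$, we show that: (i) the lengths become
independent in total variation; (ii) they converge after rescaling to the
universal law of index $\alpha$, and the tail condition is necessary for this.
We also show that stationarity and mixing do not suffice: universality can fail
for a bounded one-dependent sequence of lengths. The proof conditions a boundary
point to survive, and rearranges the intervals next to it in order to erase the
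memory of its initial environment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coarsening in one dimension is often modeled by a partition of the line into
intervals, or domains, in which short domains merge with a neighbor long before
the longer ones start to move. Two standard examples are the Paste-all model of
breath figures \cite{DGY} and the low temperature dynamics of the East model
\cite{SE,FMRT2}. Faggionato, Martinelli, Roberto and Toninelli \cite{FMRT} placed
both in the class of \emph{hierarchical coalescence processes} (HCP). Time is
divided into epochs. During epoch $n$ the domains with length in $[d_n,d_{n+1})$
merge with their left or right neighbor until none of them is left. The rates may
depend on the length in an arbitrary way.

The main result of \cite{FMRT}, Theorem 2.19, is the following. Suppose that the
initial lengths are i.i.d.\ with Laplace transform $g$, and that
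\begin{equation}\label{tail}
\kappa(s):=\frac{-sg'(s)}{1-g(s)}\longrightarrow\alpha\in(0,1]
\qquad\text{as }s\downarrow0 .
\end{equation}
Then the length of a domain at the start of epoch $n$, divided by $d_n$,
converges in law to the random variable $Z_\alpha$ defined by
\begin{equation}\label{limit}
\bbE\, e^{-sZ_\alpha}=1-\exp\Big\{-\alpha\int_1^\infty\frac{e^{-sx}}x\,dx\Big\}.
\end{equation}
A finite mean gives $\alpha=1$.

Independence is the basis of the proof. The dynamics preserves it, and this gives
a closed equation for the law of one length. The same holds for the extension to
triple merges in \cite{FRT}, while mixtures of i.i.d.\ laws are treated by
conditioning in \cite[Appendix D]{FMRT}. Gallay and Mielke \cite{GM} and Menon,
Niethammer and Pego \cite{MNP} start from a closed mean-field equation; the latter
determine its domains of attraction exactly. If the lengths are correlated, even
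as a two-state Markov chain, this equation is lost, and to our knowledge no limit
theorem was available.

We consider Gibbsian initial laws. This class contains Markov chains with positive
transition matrix, functions of such chains, and Gibbs states with bounded
interaction between the two half-lines. With no restriction on the rates beyond
those of \cite{FMRT}, we prove that:
\begin{enumerate}
\item[(a)] the lengths become asymptotically independent (Theorem \ref{T1});
\item[(b)] the rescaled sequence of lengths converges to independent copies of
$Z_\alpha$ if and only if \eqref{tail} holds (Theorem \ref{T2}).
\end{enumerate}
One might expect the same for every stationary, sufficiently mixing initial law.
This is false, already for one-dependent sequences (Theorem \ref{T3}).

Let us describe the proof of (a). Given the initial configuration, the two sides
of a surviving point evolve independently. Hence they are correlated only through
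the few initial domains next to that point, and it suffices to show that one side
forgets these domains. What it remembers is a bounded reverse martingale, so the
memory is almost constant over most scales. On the other hand, the pieces of the
first domain can be rearranged, at a bounded cost and without changing its length,
so that it begins with a piece of a prescribed kind. The two facts together force
the memory to be trivial. The main obstacle is that survival is a rare event. It
could favor configurations in which the first domain has too few pieces to
rearrange. We exclude this by averaging over cyclic rotations.

The use of rotations goes back to Spitzer \cite{Sp} and, for factorizations of
words, to Sch\"utzenberger \cite{Sch}. Loss of memory over many scales under a
rare survival event is in the spirit of Kesten's construction of the incipient
infinite cluster \cite{Ke}. The separation property of surviving points and the
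exact solution for independent lengths are taken from \cite{FMRT}.

\section{Model and results}

\subsection{Initial laws}
Let $S$ be a standard Borel space, whose elements we call \emph{letters}, and let
$\ell:S\to[1,\infty)$ be measurable. Let $\omega=(\omega_i)_{i\in\mathbb Z}$ be a
stationary sequence of letters with law $\bbP$. The initial configuration consists
of the points $x_i$ given by $x_0=0$ and $x_i-x_{i-1}=\ell(\omega_i)$. We write
$\mu$ for the law of $\ell(\omega_1)$ and $g$ for its Laplace transform. The laws
of $\omega^-=(\omega_i)_{i\le0}$ and $\omega^+=(\omega_i)_{i\ge1}$ are $\bbP^-$
and $\bbP^+$.

\begin{definition}
The law $\bbP$ is \emph{Gibbsian} if
$\bbP(d\omega)=\varphi(\omega^-,\omega^+)\,\bbP^-(d\omega^-)\bbP^+(d\omega^+)$,
where:
\begin{enumerate}
\item[(G1)] $\Gamma^{-1}\le\varphi\le\Gamma$ for some constant $\Gamma$;
\item[(G2)] $\varphi$ is a uniform limit of measurable functions of finitely many
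letters.
\end{enumerate}
\end{definition}

Independent letters correspond to $\varphi=1$. For a stationary Markov chain,
$\varphi$ is the transition density with respect to the invariant law, so it
suffices that this density be bounded away from $0$ and $\infty$. The map $\ell$
need not be injective, so hidden Markov sequences are included. A Gibbs state for
a translation invariant interaction $(\Phi_\Lambda)$ is Gibbsian in our sense if
$\sum\|\Phi_\Lambda\|_\infty<\infty$, the sum being over the finite sets that meet
both half-lines. Indeed $\varphi$ is then the Boltzmann factor of these terms,
divided by its averages over the two sides. For the same reason the definition
covers the gaps between the vacancies of such a state on $\{0,1\}^{\mathbb Z}$,
given a vacancy at the origin.

\subsection{The hierarchical coalescence process}
Fix numbers $1=d_1<d_2<\cdots$ with $d_n\to\infty$ and $d_{n+1}\le2d_n$. Fix also
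measurable functions $\lambda:[1,\infty)\to(0,\infty)$ and $q:[1,\infty)\to[0,1]$,
with $\lambda$ bounded. A \emph{domain} is an interval between consecutive points.
In epoch $n$, a domain of length $d\in[d_n,d_{n+1})$ is \emph{active} and rings at
rate $\lambda(d)$. It then erases its right endpoint with probability $q(d)$, and
its left endpoint otherwise. The domain created in this way has length at least
$2d_n$ and is inactive. Each epoch lasts an infinite time, and its final
configuration starts the next one. These are the processes of \cite{FMRT}, with
$\lambda_\ell=q\lambda$ and $\lambda_r=(1-q)\lambda$.

We call the start of epoch $n$ \emph{level} $n$, and the domains present at that
moment \emph{$n$-domains}. Let $\rho_n$ be the probability that the origin is
present at level $n$, and let $\bbQ_n$ be the law conditioned on this event. Under
$\bbQ_n$ the lengths $(X_i^{(n)})_{i\in\mathbb Z}$ of the $n$-domains form a
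stationary sequence, $X^{(n)}_1$ being the first to the right of the origin. We
denote their common law by $\mu_n$. For independent letters this is the interval
law $\mu^{(n)}$ of \cite{FMRT}. Finally, $\beta_n$ is the total variation distance
between the joint law of $(X_i^{(n)})_{i\le0}$ and $(X_i^{(n)})_{i\ge1}$ and the
product of its two marginals.

\subsection{Main results}
The first theorem says that the dynamics destroys the initial correlations.

\begin{Theorem}[Asymptotic independence]\label{T1}
Let $\bbP$ be Gibbsian and suppose that $\liminf_{s\downarrow0}\kappa(s)>0$. Then
$\beta_n\to0$ for every HCP.
\end{Theorem}

The proof is given in Sections \ref{growth} and \ref{memory}. The next theorem
identifies the limit and its domain of attraction.

\begin{Theorem}[Universality]\label{T2}
Let $\bbP$ be Gibbsian and let $\alpha\in(0,1]$. For every HCP the following are
equivalent:
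\begin{enumerate}
\item[(i)] $\kappa(s)\to\alpha$ as $s\downarrow0$;
\item[(ii)] $X_1^{(n)}/d_n$ converges in law to $Z_\alpha$;
\item[(iii)] $(X_i^{(n)}/d_n)_{i\in\mathbb Z}$ converges in law to a sequence of
independent copies of $Z_\alpha$.
\end{enumerate}
In this case, with $\gamma$ Euler's constant,
\begin{equation}\label{density}
\rho_n\sim e^{-\alpha\gamma}\big(1-g(1/d_n)\big).
\end{equation}
If instead $\kappa(s)\to0$, then $X_1^{(n)}/d_n\to\infty$ in probability.
\end{Theorem}

Theorem \ref{T2} is proved in Section \ref{asymptotics}.

\begin{remark}
For independent letters, (i)$\Rightarrow$(ii) is Theorem 2.19 of \cite{FMRT}. The
converse is the counterpart for HCPs of the mean-field result
\cite[Theorem 1.1]{MNP}. Formula \eqref{density} sharpens
\cite[Theorem 2.25(ii)]{FMRT}, which gives $\rho_n=d_n^{-\alpha(1+o(1))}$ for
independent letters and constant $q$.
\end{remark}

The Gibbsian hypothesis cannot be replaced by a mixing condition at positive
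distance, however strong.

\begin{Theorem}[Failure of universality]\label{T3}
There are a bounded, stationary, one-dependent sequence of initial lengths and an
HCP for which $X_1^{(n)}/d_n$ does not converge in law to $Z_1$.
\end{Theorem}

The example is a lattice perturbed by i.i.d.\ displacements; see Appendix
\ref{counter}.

\begin{remark}
The rates in this example depend irregularly on the length. We do not decide
whether specific models with regular rates, such as the Paste-all model, are
universal for a larger class of initial laws. We also obtain no rate of
convergence.
\end{remark}

\section{Basic estimates}\label{basic}

In Sections \ref{basic}--\ref{asymptotics} the law $\bbP$ is Gibbsian. The letter
$C$ denotes a constant that depends only on $\bbP$ and $\ell$ and may change from
line to line. For numbers or measures, $\asymp$ means equality up to such a factor.

\subsection{Construction and factorization}
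Give each interval $[x_i,x_j]$, independently, an alarm and a direction. If its
length $d$ lies in $[d_n,d_{n+1})$, the alarm is set in epoch $n$, at an
exponential time of parameter $\lambda(d)$, and the interval points right with
probability $q(d)$. If the interval is a domain when its alarm goes off, it erases
the endpoint to which it points. A domain that is active in epoch $n$ already
exists at level $n$, so this rule realizes the HCP.

The rule also defines the process on any finite or half-infinite set of
consecutive points, whose extreme points may be erased. It has the following
\emph{separation property} \cite[Lemma 3.1]{FMRT}. A point $x$ is present at level
$n$ if and only if it is present in both subsystems started from the points
$\le x$ and from the points $\ge x$. In that case the evolution up to level $n$ is
the union of their evolutions.

An $n$-domain $w$ is recorded together with its letters and with the evolution
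inside it up to level $n$. We write $|w|$ for its length, $\#w$ for its number of
letters, and $A(w)$ for its length minus that of its longest letter. A family of
domains is \emph{$n$-admissible} if its total length is at least $d_n$ and at most
one member has length $\ge d_n$. Every merger before level $n$ involves a domain
shorter than $d_n$. Hence, for $m\le n$, the $m$-domains that compose an
$n$-domain form an $n$-admissible family.

For a sequence $\bw=(w_1,\dots,w_k)$ of $m$-domains, let $\pi_n^i(\bw)$ be the
probability that the finite system started from $\bw$ at level $m$ has, at level
$n$, both its extreme points and exactly $i$ domains. Put $\pi_n=\pi_n^1$. Next,
run the finite system formed by $\omega_1,\dots,\omega_p$ up to level $n$, and
restrict the law of its domains to the event that both extreme points survive and
there are exactly $k$ domains. The sum of these measures over $p\ge1$ is denoted
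by $G_n^k$.

Let $\cS_n$ be the event that the origin is present at level $n$ in the system
$(x_i)_{i\ge0}$. Let $r_n$ be its probability and $\bbP_n^+$ the conditional law
given $\cS_n$. Define $l_n$ and $\bbP_n^-$ in the same way on the left. The
$n$-domains to the right of the origin are $W_1^n,W_2^n,\dots$. We write $\cH_n$
for the $\sigma$-field generated by $W_1^n$, and $\nu_n$ for the law of $W_1^n$
under $\bbQ_n$. For the moment we assume that $\rho_n>0$ and that all $n$-domains
are finite. This is clear for $n=1$, and the proof of Lemma \ref{size} gives the
induction step.

Let $\zeta$ be the configuration beyond $W_k^n$, shifted to the origin, and let
$\eta$ be its sequence of letters. Separation gives
\begin{equation}\label{factor}
\bbP_n^+\big((W_1^n,\dots,W_k^n)\in d\bw,\ d\zeta\big)
=\varphi(\bw,\eta)\,G_n^k(d\bw)\,\bbP_n^+(d\zeta).
\end{equation}
Here $\varphi(\bw,\eta)$ is the average of $\varphi(\omega^-,\eta)$ over the pasts
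that end with the letters of $\bw$. In the same way,
\begin{equation}\label{palm}
G_n^{k+i}\asymp G_n^k\otimes G_n^i,\qquad
\bbQ_n=\frac{l_nr_n}{\rho_n}\,\varphi\cdot\bbP_n^-\otimes\bbP_n^+ .
\end{equation}
By (G1), these identities have the following consequences.
\begin{enumerate}
\item[(P1)] Under $\bbQ_n$ or $\bbP_n^+$, the law of $(W^n_{i+1},\dots,W^n_{i+k})$
given $W_1^n,\dots,W_i^n$ is $\asymp G_n^k$, and is within a factor $C^k$ of
$\nu_n^{\otimes k}$.
\item[(P2)] Cutting the sequence into at most four blocks and reordering them
changes $G_n^k$ by a factor at most $C$.
\item[(P3)] $\rho_n\asymp l_nr_n$. In particular $r_m/r_n\le C\rho_m/\rho_n$ for
$m\le n$.
\item[(P4)] Under $\bbP_n^+$, the joint law of the $m$-domains
$\bw=(w_1,\dots,w_k)$ that compose $W_1^n$ and of the configuration $\zeta$ beyond
$W_1^n$ is within a factor $C^k$ of
$\pi_n(\bw)\,\nu_m^{\otimes k}(d\bw)\,\bbP_n^+(d\zeta)$.
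\end{enumerate}
We put $\Sigma_n=(|W_1^n|,\zeta)$, with $\zeta$ as in (P4). Given the evolution up
to level $n$, the law of the later survival of the origin and of
$\Sigma_{n+1},\Sigma_{n+2},\dots$ depends only on $\Sigma_n$. Finally,
stationarity gives the mass transport identity: for $m\le n$ and $F\ge0$,
\begin{equation}\label{transport}
\rho_m\,\nu_m(F)=\rho_n\int\sum_{m\text{-domains }u\subset w}F(u)\;\nu_n(dw).
\end{equation}

\subsection{Rearranging domains}
The next two lemmas are proved in Appendix \ref{combinatorics}. In both, $m\le n$
and $\bw$ is a finite sequence of $m$-domains.

\begin{Lemma}[Rotations]\label{rot}
Let $\sigma$ run over the cyclic rotations of $\bw$. Then
$\sum_\sigma\sum_{i\le k}\pi_n^i(\sigma\bw)\le k$ for every $k$. If $\bw$ has
total length at least $d_n$, then also
$\sum_\sigma\sum_{i\ge1}\pi_n^i(\sigma\bw)\ge1$.
\end{Lemma}

\begin{Lemma}[Merging]\label{merge}
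Suppose that $\bw$ has total length at least $d_n$ and that all its members,
except possibly one member $U$, are shorter than $d_n$. Let $\sigma$ run over the
permutations of $\bw$.
\begin{enumerate}
\item[(i)] $\sum_\sigma\pi_n(\sigma\bw)\ge1$.
\item[(ii)] If a member $u\ne U$ has at most a third of the total length, then the
sum over the orders that do not begin with $U$ is at least $q(|u|)$.
\end{enumerate}
\end{Lemma}

\subsection{The size of a domain}

\begin{Lemma}\label{size}
Let $m\le n$.
\begin{enumerate}
\item[(i)] $\rho_m/\rho_n\le C(d_n/d_m)^C$.
\item[(ii)] $\nu_n(A\ge xd_n)\le Ce^{-x/C}$ for all $x\ge0$.
\item[(iii)] If $d_n\le Kd_m$, then
\[
\bbP_m^+\big(\cS_n,\ W_1^n\text{ contains more than $x$ $m$-domains}\mid\cH_m\big)
\le C_Ke^{-\sqrt x/C_K}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Call $m<n$ a \emph{short step} if $d_n\le2d_m$. During a short step only
unmodified $m$-domains can ring. Suppose that all the points between $k$
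consecutive $m$-domains $w_1,\dots,w_k$ are erased. If $w_i$ erases its left
endpoint, its right endpoint can only be erased later, and by $w_{i+1}$. The
symmetric statement also holds. So for some $i$ the alarms of $w_1,\dots,w_{i-1}$
decrease and those of $w_{i+1},\dots,w_k$ increase. For i.i.d.\ domains this has
probability at most $2^{k-1}/(k-1)!$. By (P1),
\begin{equation}\label{valley}
\text{the probability that all these $k-1$ points are erased is at most }Ce^{-k}.
\end{equation}
This holds under $\bbQ_m$ and $\bbP_m^+$, and also given $\cH_m$ if $W_1^m$ is not
among the $k$ domains. Hence the $n$-domains are finite. Choosing $k$ with
$Ce^{-k}\le1/2$ gives $(k-1)\rho_n/\rho_m\ge1/2$ for a short step.

Now put $n_0=n$ and, as long as $n_i>1$, let $n_{i+1}$ be the least level with
$2d_{n_{i+1}}\ge d_{n_i}$. These are short steps and $d_{n_{i+2}}<d_{n_i}/2$,
which proves (i). To prove (ii), start from an $n$-domain and pass at each step to
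its longest piece. If there are $k_i$ pieces at the step from $n_i$ to $n_{i+1}$,
then $A\le\sum_ik_id_{n_i}$. Thus $A\ge xd_n$ forces $k_i\ge x2^{i/4}/C$ for some
$i$. By \eqref{transport} and \eqref{valley}, the probability of this is at most
$\sum_iC^{i+1}\exp(-x2^{i/4}/C)$, which gives (ii).

For (iii), divide the passage from $m$ to $n$ into at most $C_K$ short steps.
Consider the step that starts at level $m'$, and condition on $\cH_{m'}$. By
\eqref{valley}, (P1) and (ii), outside an event of probability $Ce^{-y/C}$ the
first domain takes in at most $y$ new domains, each with $A\le yd_{m'}$. Each of
them contains at most $1+Ky$ $m$-domains. Take $y=\sqrt x/C_K$.
\end{proof}

Let $g_n$ be the Laplace transform of $X_1^{(n)}/d_n$. The next lemma shows that
the tail of the initial law is conserved.

\begin{Lemma}\label{conserve}
For all $n$ and all $0<t\le1$,
\[
1\le\frac{1-g(t/d_n)}{\rho_n\,(1-g_n(t))}\le1+C\sqrt t .
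\]
In particular $\rho_n\asymp1-g(1/d_n)$.
\end{Lemma}

\begin{proof}
Put $s=t/d_n$ and $\phi(x)=1-e^{-sx}$. Consider a domain of length $X$ whose
letters have lengths $\ell_i$. We have $\sum\phi(\ell_i)\le\phi(X-A)+sA$ and
$\phi(X)-\phi(X-A)\ge sAe^{-sX}$. Hence
$0\le\sum\phi(\ell_i)-\phi(X)\le sA\,\phi(X)$. By \eqref{transport}, the
$\nu_n$-mean of $\sum\phi(\ell_i)$ is $(1-g(s))/\rho_n$. Splitting according to
whether $A\le d_n/\sqrt t$, Lemma \ref{size}(ii) gives
$\nu_n(sA\,\phi(X))\le\sqrt t\,\nu_n(\phi(X))+Ct^{3/2}$. Finally
$\nu_n(\phi(X))=1-g_n(t)\ge t/2$.
\end{proof}

\begin{Lemma}\label{pieces}
Let $m\le n$.
\begin{enumerate}
\item[(i)] The $\nu_n$-probability that a domain contains at most $k$ $m$-domains
is at most $Ck\rho_n/\rho_m$.
\item[(ii)] If $\nu_m(B)\ge p>0$, the $\nu_n$-probability that a domain contains
no $m$-domain in $B$ is at most $\theta_p(\rho_n/\rho_m)$, where
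$\theta_p(t)\to0$ as $t\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The part of $G_n^1\asymp\nu_n$ made of $i$ $m$-domains is
$\pi_n(\bw)G_m^i(d\bw)$. By (P2) and Lemma \ref{rot}, on rotation invariant sets
we may replace $\pi_n(\bw)$ by $C/i$ times the indicator that the total length is
at least $d_n$. By (P1), \eqref{transport} and Lemma \ref{conserve},
\[
G_m^i(\text{total length}\ge d_n)\le Ci\,\frac{\nu_m(|w|\wedge d_n)}{d_n}
\le Ci\,\frac{\bbE[\ell\wedge d_n]}{\rho_md_n}\le Ci\,\frac{\rho_n}{\rho_m}.
\]
Summing over $i\le k$ gives (i). By (P1) we also have
$G_m^i(\text{no domain in }B)\le C(1-p/C)^i$. So (ii) holds with
$\theta_p(t)=C\sum_i\min\{t,(1-p/C)^i\}$.
\end{proof}

\section{Growth of the first domain under the conditioning}\label{growth}

In this section and the next we assume the hypothesis of Theorem \ref{T1}. Since
$\kappa$ is the logarithmic derivative of $1-g$ with respect to $\log s$, and is
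bounded below on $(0,1]$, Lemma \ref{conserve} gives $K_0\ge2$ such that
$d_n\ge K_0d_m$ implies $\rho_n\le\rho_m/e$. Starting from level $1$, select
repeatedly the first level at which $d_n$ has grown by a factor at least $K_0$.
\emph{In these two sections we keep only the selected levels, and relabel them
$0,1,2,\dots$.} Thus level $0$ is the initial configuration, and
\[
2\le d_{j+1}/d_j\le C,\qquad e\le\rho_j/\rho_{j+1}\le C .
\]
Fix a large level $T$ of the original process, and let $J$ be the last selected
level not after $T$. Write $\bP=\bbP_T^+$, with expectation $\bE$. Sums over
levels are restricted so that all levels involved lie in $\{0,\dots,J\}$. Up to
level $j$, the law $\bP$ has a density with respect to $\bbP_j^+$ which is a
function of $\Sigma_j$ and is at most $r_j/r_T\le Ce^{C(J-j)}$.

An $\nu_j$-distributed domain has on average $1/\rho_j$ letters. We show that the
conditioning does not change this order of magnitude at most levels. Put
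\[
\Delta_j=-\log(\rho_j\,\#W_1^j),\qquad
\tau_{j,c}=\log(\#W_1^c/\#W_1^j),\qquad \tau_j=\tau_{j,j+1}.
\]

\begin{Proposition}\label{typical}
For every $\e>0$ there is $D$ such that $\sum_j\bP(|\Delta_j|>D)\le\e J$ for all
large $T$.
\end{Proposition}

We need three lemmas. The first says that the conditioning costs a bounded amount
of entropy per level.

\begin{Lemma}\label{budget}
Let $h\ge1$.
\begin{enumerate}
\item[(i)] If $V_j\ge0$ is $\cH_{j+h}$-measurable and
$\bbE_j^+[e^{V_j};\cS_{j+h}\mid\cH_j]\le\Lambda$ for all $j$, with $\Lambda\ge1$,
then $\sum_j\bE V_j\le(\log\Lambda+Ch)J$.
\item[(ii)] If $B_j\in\cH_{j+h}$ and
$\bbP_j^+(B_j\cap\cS_{j+h}\mid\cH_j)\le p<1$ for all $j$, then
$\sum_j\bP(B_j)\le ChJ/\log(1/p)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $j$ range over one residue class modulo $h$, with $I$ elements. Successive
conditioning gives $\bbE^+[\exp(\sum V_j);\cS_T]\le\Lambda^I$. By Jensen's
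inequality, $\sum\bE V_j\le I\log\Lambda+\log(1/r_T)\le I\log\Lambda+CJ$. Summing
over the classes gives (i). For (ii) take $V_j=\log(1/p)\one_{B_j}$ and
$\Lambda=2$.
\end{proof}

Given integers $R,N\ge1$, let $h$ be the least integer with $2^h>R$. Call a level
$c$ \emph{regular} if $c+h\le J$, $A(W_1^c)\le Rd_c$, and $W_1^{c+h}$ contains at
most $N$ $c$-domains.

\begin{Lemma}\label{regular}
For every $\e>0$ there are $R,N$ such that the $\bP$-expected number of irregular
levels is at most $\e J$ for all large $T$.
\end{Lemma}

\begin{proof}
Put $a_j=A(W_1^j)/d_j$, so that $a_0=0$. If $W_1^{j+1}$ consists of
$W_1^j,\dots,W_k^j$, admissibility gives
\[
a_{j+1}\le\tfrac12a_j+\Xi_j,\qquad \Xi_j=k+\max_{2\le i\le k}A(W_i^j)/d_j .
\]
By Lemma \ref{size}(ii),(iii) and (P1), Lemma \ref{budget}(i) applies to
$V_j=\Xi_j^{1/3}$ with $\Lambda=C$. Hence $\sum_j\bE a_j^{1/3}\le CJ$, and
$\sum_j\bP(a_j>R)\le CJR^{-1/3}$. This fixes $R$. Then choose $N$ by Lemmas
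\ref{size}(iii) and \ref{budget}(ii).
\end{proof}

The third lemma rules out abrupt growth, whatever the effect of the conditioning.

\begin{Lemma}\label{abrupt}
There are $C_1\ge1$, independent of $R$ and $N$, and $M=M(R,N)$ such that
\[
\bP(c\text{ is regular},\ \tau_{j,c}\ge t)\le Me^{C_1(c-j)-t}
\qquad\text{for all }j<c,\ t\ge1 .
\]
\end{Lemma}

\begin{proof}
Let $E$ be the set of $c$-domains $w$ whose first $j$-domain has at most
$e^{-t}\#w$ letters. Let $\chi\ge0$ be a symmetric function of the letters of $w$
which vanishes unless $|w|\ge d_c$ and $A(w)\le Rd_c$. With $k_0=1+Rd_c/d_j$, we
claim that
\begin{equation}\label{resplit}
\int_E\chi\,dG_c^1\le Ck_0^2e^{-t}\sum_{i\le R+1}\int\chi\,dG_c^i .
\end{equation}
On the support of $\chi$ a domain contains at most $k_0$ $j$-domains. Write a word
of $n$ letters as $w=yz$, where $y$ has $n_1$ letters. By separation, the left
side of \eqref{resplit} is at most
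\[
\sum_n\sum_{n_1\le e^{-t}n}\int\chi(w)\,\one_{\{|y|\ge d_j\}}\,
\pi_j(y)\sum_{i\le k_0}\pi_j^i(z)\;G_0^n(dw).
\]
Average over the rotations of $y$ and those of $z$. By (P2) and Lemma \ref{rot},
this replaces the factors $\pi$ by $Ck_0/(n_1n)$. Next bound the indicator by
$d_j^{-1}\sum_{i\le n_1}(\ell(\omega_i)\wedge d_j)$ and average over the rotations
of $w$. This replaces it by $Ck_0n_1/n$. After summing over $n_1$ we are left with
\[
Ck_0^2e^{-t}\sum_n\frac1n\int\chi\,dG_0^n .
\]
By the second part of Lemma \ref{rot} and (P2),
$\frac1n\int\chi\,dG_0^n\le C\int\chi\sum_i\pi_c^i\,dG_0^n$. Only $i\le R+1$ can
contribute, and \eqref{resplit} follows.

Let $c'=c+h$, and let $\psi(\Sigma_{c'})$ be the density of $\bP$ with respect to
$\bbP_{c'}^+$. By (P4), the probability in the lemma is at most
\[
\sum_{k\le N}C^k\int\psi\;\one_{\{\bw\text{ is $c'$-admissible}\}}\,
\one_{\{w_1\in E,\ A(w_1)\le Rd_c\}}\;\nu_c^{\otimes k}(d\bw)\,\bbP_{c'}^+(d\zeta).
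\]
Both $\psi$ and admissibility depend on $w_1$ only through its length. So
\eqref{resplit} allows us to replace $w_1$ by at most $R+1$ $c$-domains with the
same letters, gaining the factor $k_0^2e^{-t}$. The new family is still
$c'$-admissible. Indeed, all the new domains but one have length at most
$Rd_c<d_{c'}$, and the remaining one is no longer than $w_1$. The probability is
therefore at most
\[
Mk_0^2e^{-t}\sum_{k\le N+R}\int\psi\;\one_{\{\bw\text{ is $c'$-admissible}\}}\;
\nu_c^{\otimes k}(d\bw)\,\bbP_{c'}^+(d\zeta).
\]
By Lemma \ref{merge}(i) and exchangeability, we may replace the indicator by
$k!\,\pi_{c'}(\bw)$. By (P4) the sum is then at most a constant times
$\bbE_{c'}^+\psi=1$. Finally $k_0\le2Re^{C(c-j)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{typical}]
Fix $R,N$ as in Lemma \ref{regular}. Let $c^*$ be the last regular level, or $0$
if there is none.

\emph{Step 1: large increments.} Let $D_1>4C_1$. Call a pair $j<c$, with $c$
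regular, \emph{bad} if $\tau_{j,c}>\max\{D_1,4C_1(c-j)\}$. By Lemma \ref{abrupt},
the expected sum of $\tau_{j,c}$ over all bad pairs is at most $CMe^{-D_1/4}J$. We
choose $D_1$ so that this is at most $\e J$.

Now cut $[0,c^*]$ at the regular levels. Suppose that a piece $[j,c]$ is not a bad
pair but contains a step with $\tau_i>D_1$. Then $\tau_{j,c}\le4C_1(c-j)$ and
$c-j\ge2$. So $\tau_{j,c}$ is at most $8C_1$ times the number of irregular levels
inside the piece. Therefore
\begin{equation}\label{UI}
\bE\sum_{j<c^*}\tau_j\one_{\{\tau_j>D_1\}}\le C\e J .
\end{equation}

\emph{Step 2: atypical increments.} Let $y_j=\#W_1^{j+1}-\#W_1^j$. Call step $j$
\emph{atypical} if $y_j>0$ and $\rho_jy_j\notin[e^{-D_2},e^{D_2}]$. If $y_j>0$
then $y_j\ge\#W_2^j$. So, given $\cH_j$, the lower deviation has probability at
most $Ce^{-D_2}$ by Lemma \ref{pieces}(i) and (P1). The upper deviation requires
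either more than $e^{D_2/2}$ new domains, or more than $e^{D_2}/\rho_j$ letters in
the first $e^{D_2/2}$ of them. It has probability at most $Ce^{-D_2/2}$, by Lemma
\ref{size}(iii) and Markov's inequality. By Lemma \ref{budget}(ii), for large
$D_2$ the expected number of atypical steps is at most $CJ/D_2\le\e J/D_1$.

Call a step \emph{exceptional} if it is atypical or if $\tau_j>D_1$, and
\emph{ordinary} otherwise. Together with \eqref{UI} we obtain
\begin{equation}\label{exceptional}
\bE\sum_{j<c^*,\ j\text{ exceptional}}(1+\tau_j)\le C\e J .
\end{equation}

\emph{Step 3: a drift argument.} Put $D_0=D_1+D_2$. We always have
$\Delta_{j+1}\ge\Delta_j+1-\tau_j$. At an ordinary step there are three cases.
\begin{itemize}
\item If $\Delta_j>D_0$, then $y_j=0$, since otherwise
$\rho_j\#W_1^j\ge e^{-D_1}\rho_jy_j\ge e^{-D_0}$. So
$\Delta_{j+1}\ge\Delta_j+1$.
\item If $\Delta_j<-D_0$, then $\tau_j\le y_j/\#W_1^j\le e^{-D_1}$. So
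$\Delta_{j+1}\ge\Delta_j+1/2$.
\item If $|\Delta_j|\le D_0$, then
$e^{-\Delta_{j+1}}\le e^{-1}(e^{D_0}+e^{D_2})\le e^{D_0}$.
\end{itemize}
Let $\Psi(t)=(t-D_0)^+-(-t-D_0)^+$. At an ordinary step $\Psi(\Delta_j)$ does not
decrease, and it increases by at least $1/2$ if $|\Delta_j|>D_0+1$. At any step it
decreases by at most $\tau_j$. Since $\Delta_0=0$, \eqref{exceptional} gives
\[
\bE\,\#\{j<c^*:|\Delta_j|>D_0+1\}\le2\,\bE\Delta_{c^*}^++C\e J .
\]
By Lemma \ref{pieces}(i) and the bound on the density of $\bP$, we have
$\bP(\Delta_j>t)\le Ce^{C(J-j)-t}$. Hence $\max_j(\Delta_j-C'(J-j))^+$ has bounded
mean for a suitable constant $C'$. All levels after $c^*$ are irregular, so
$\bE(J-c^*)\le\e J$ and $\bE\Delta_{c^*}^+\le C+C\e J$. This proves the
proposition with $D=D_0+1$ and with $C\e$ in place of $\e$.
\end{proof}

We shall use the proposition in the following form.

\begin{Corollary}\label{appear}
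For all $p,\e>0$ there is $L$ such that the following holds for all large $T$. If
$\cJ$ is a set of levels and $\nu_b(B_b)\ge p$ for $b\in\cJ$, then
\[
\sum_{b\in\cJ}\bP\big(W_1^{b+L}\text{ contains no $b$-domain in }B_b\big)\le\e J .
\]
The same is then true for any larger fixed $L$.
\end{Corollary}

\begin{proof}
Take $D$ from Proposition \ref{typical} for $\e/3$, and an integer $h>2D$. Put
$j=b+L-h$. If $|\Delta_j|\le D$ and $|\Delta_{j+h}|\le D$, then
$\#W_1^{j+h}>\#W_1^j$, so $W_1^{j+h}$ contains $W_2^j$. Given $\cH_j$, the
probability that this happens and $W_2^j$ contains no $b$-domain in $B_b$ is at
most $C\theta_p(e^{-(L-h)})$, by (P1) and Lemma \ref{pieces}(ii). For large $L$,
Lemma \ref{budget}(ii) bounds the sum of the corresponding $\bP$-probabilities by
$\e J/3$.
\end{proof}

\section{Loss of memory: Proof of Theorem \ref{T1}}\label{memory}

Call a level $b$ \emph{favorable} if $\nu_b(q(|w|)\ge1/2)\ge1/2$. Reflection of the
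line preserves the Gibbsian property and changes $q$ into $1-q$. Every level is
favorable for the process or for its mirror image. So, after a reflection that
depends only on $T$, we may assume that at least half of the levels $0,\dots,J$
are favorable.

\begin{Proposition}\label{forget}
Let $0<\delta<1$ and $m_0\ge1$. For all large $T$, and all measurable
$f:S^{m_0}\to[0,1]$,
\[
\bE\,\big|\bE[f\mid\Sigma_T]-\bE f\big|\le10\delta,
\qquad\text{where }f=f(\omega_1,\dots,\omega_{m_0}).
\]
\end{Proposition}

We postpone the proof and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{T1}]
By (G2), $\varphi$ is within $\delta$ of a function $\varphi_0$ of the letters
$\omega_i$ with $|i|\le m_0$, and we may take $0\le\varphi_0\le\Gamma$. Apply
Proposition \ref{forget} to $f=\varphi_0(\omega^-,\cdot)/\Gamma$ for each
$\omega^-$. By \eqref{palm}, the joint $\bbQ_T$-law of the left half and of
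$\Sigma_T$ is within $C\delta$ of a product measure in total variation. It is
therefore within $C\delta$ of the product of its marginals. The lengths to the
right of the origin are functions of $\Sigma_T$, so $\beta_T\le C\delta$.
\end{proof}

\subsection{The martingale and the blue domains}
All the constants chosen below are independent of $f$ and $T$. Put
$f_j=\bbE_j^+[f\mid\Sigma_j]$, and define $f_T$ likewise. By the Markov property
of $\Sigma$, we have $f_j=\bE[f\mid\Sigma_j,\dots,\Sigma_J,\Sigma_T]$. So
$f_0,\dots,f_J,f_T$ is a reverse martingale under $\bP$, and
\begin{equation}\label{increments}
\sum_j\bE(f_j-f_{j+1})^2\le1 .
\end{equation}
By \eqref{factor}, $f_j=F_j(|W_1^j|,\eta)$, where $\eta$ is the sequence of letters
after $W_1^j$ and
\[
F_j(x,\eta)=\frac{\int f(w\eta)\,\varphi(w,\eta)\,G_j^1(dw\mid|w|=x)}
{\int\varphi(w,\eta)\,G_j^1(dw\mid|w|=x)} .
\]
By (G1) and (G2) there is $m_1\ge m_0$ such that
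$|F_j(x,\eta)-F_j(x,\eta')|\le\delta$ for all $j$ and $x$, whenever $\eta$ and
$\eta'$ agree in their first $m_1$ letters.

By Lemma \ref{pieces}(i) there is $L_0$ such that an $\nu_b$-distributed domain
contains more than $m_1$ $(b-L_0)$-domains with probability at least $7/8$. For
such a domain $u$ put $F(u)=F_{b-L_0}(x,\eta)$. Here $x$ is the length of the
first $(b-L_0)$-domain of $u$, and $\eta$ consists of the remaining letters of $u$
followed by a fixed sequence. Admissibility and \eqref{transport} give
$\nu_b(|u|\ge d_{b+i})\le\rho_{b+i}/\rho_b\le e^{-i}$. So there is $R_0$ with
$\nu_b(|u|>R_0d_b)\le1/8$ for all $b$.

Given $v\in[0,1]$, call a $b$-domain $u$ \emph{blue} if it contains more than
$m_1$ $(b-L_0)$-domains and
\[
|u|\le R_0d_b,\qquad q(|u|)\ge1/2,\qquad |F(u)-v|\le\delta .
\]
By the choice of $m_1$,
\begin{equation}\label{blue}
W_1^b\text{ is blue}\quad\Longrightarrow\quad|f_{b-L_0}-v|\le2\delta .
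\end{equation}
There are at most $2/\delta$ multiples of $\delta$ in $[0,1]$. For each favorable
$b\ge L_0$, one of them gives $\nu_b(\text{blue})\ge\delta/8$. We fix a value $v$
that does so for a set $\cJ$ of at least $\delta J/5$ levels.

\subsection{The rearrangement}
Consider levels $a<b<c$ with $a\ge L_0$, $R_0d_a<d_b$ and $3R_0d_b\le d_c$. For an
integer $N$, let $\cG$ be the event that:
\begin{enumerate}
\item[(1)] one of the $b$-domains in $W_1^c$ is blue;
\item[(2)] every $b$-domain in $W_1^c$ contains a blue $a$-domain;
\item[(3)] $W_1^c$ contains at most $N$ $a$-domains.
\end{enumerate}
Let $\cB$ be the event that $W_1^a$ or $W_1^b$ is blue.

\begin{Lemma}\label{exchange}
There is $M=M(N)$ such that $\bE[\psi;\cG]\le M\,\bE[\psi;\cB]$ for every
nonnegative function $\psi$ of $\Sigma_c$.
\end{Lemma}

\begin{proof}
The density of $\bP$ is itself a function of $\Sigma_c$, so we may work under
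$\bbP_c^+$. For a sequence $\bw$ of $k\le N$ $a$-domains, let $\pi^\cG(\bw)$ and
$\pi^\cB(\bw)$ be the probabilities that $\bw$ merges into a single $c$-domain for
which $\cG$, respectively $\cB$, holds. Permuting $\bw$ changes neither $\Sigma_c$
nor $\nu_a^{\otimes k}$. By (P4), it suffices to prove
\begin{equation}\label{sumorders}
\pi^\cG(\bw)\le N4^N\sum_\sigma\pi^\cB(\sigma\bw).
\end{equation}

There are at most $N2^N$ ways to divide $\bw$ into $b$-domains and to single out
one of them. Fix such a choice that is compatible with $\cG$. Let $u$ be the block
singled out, and let $p$ be the probability that $u$, run by itself, becomes a blue
$b$-domain. By separation this choice contributes at most $p$ to $\pi^\cG(\bw)$.

Let $V_0,\dots,V_r$ be the other blocks, $V_0$ being the longest. There is at least
one, since $|u|\le d_c/3$. By admissibility $|V_i|<d_c$ for $i\ge1$, and each $V_i$
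contains at most one $a$-domain of length $\ge d_b$. We regroup the $a$-domains as
follows.

If $V_i$, $i\ge1$, contains an $a$-domain of length $\ge d_b$, put a blue
$a$-domain of $V_i$ on its left, and call the pair $U_i$. The blue domain is
shorter than $d_b$ and points right with probability at least $1/2$. So
$\pi_b(U_i)\ge1/2$. Moreover $|U_i|\le|V_i|<d_c$.

Collect all the remaining $a$-domains of $V_0,\dots,V_r$ in one family $U$. It
includes those of $V_0$, and it is $b$-admissible. By Lemma \ref{merge}(i), the
sum of $\pi_b$ over its orders is at least $1$.

Now place the blocks $u$, $U$ and $U_i$ side by side. By separation, the
probability that they are the domains at level $b$ is the product of their
individual probabilities. Apply Lemma \ref{merge}(ii) between levels $b$ and $c$.
The sum of $\pi_c$ over the orders of the blocks that do not begin with $U$ is at
least $1/2$. Such an order begins with $u$ or with some $U_i$, so $\cB$ occurs.
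Altogether $\sum_\sigma\pi^\cB(\sigma\bw)\ge2^{-N}p$, which proves
\eqref{sumorders}.
\end{proof}

\subsection{Proof of Proposition \ref{forget}}
Put $I=\lceil20/\delta\rceil$ and $\e=\delta^2/(40I)$. Take $L$ from Corollary
\ref{appear} with $p=\delta/8$, large enough that $2^L\ge3R_0$. We consider triples
\[
(a,b,c)=(b-h,\,b,\,b+L),\qquad a,b\in\cJ,\quad c\le J,
\]
where $h\in\{H,2H,\dots,IH\}$ is fixed and $H\ge L$ is chosen below. Summed over
these triples, each of the following four events has total $\bP$-probability at
most $\e J$.
\begin{itemize}
\item Condition (1) fails. This is Corollary \ref{appear}.
\item $W_1^b$ contains no blue $a$-domain. This is again Corollary \ref{appear}.
\item Some other $b$-domain in $W_1^c$ contains no blue $a$-domain. Given $\cH_b$,
the probability of this tends to $0$ as $H\to\infty$, uniformly, by Lemmas
\ref{size}(iii) and \ref{pieces}(ii) and (P1). We choose $H$ by Lemma
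\ref{budget}(ii), applied with span $L$.
\item Condition (3) fails. We choose $N$ by Lemmas \ref{size}(iii) and
\ref{budget}(ii), for all $h\le IH$ at once.
\end{itemize}
Thus $\sum\bP(\cG^c)\le4\e J$.

At most $J/I+H$ levels $b\in\cJ$ have none of $b-H,\dots,b-IH$ in $\cJ$, because
in each residue class modulo $H$ such levels are more than $IH$ apart. So, for
large $J$, some $h$ gives at least $\delta J/(10I)$ triples. The average of
$\bP(\cG^c)$ over them is at most $\delta$.

By Lemma \ref{exchange} and \eqref{blue},
\[
\bP(\cG,\ |f_c-v|>3\delta)\le M\delta^{-2}
\big(\bE(f_{a-L_0}-f_c)^2+\bE(f_{b-L_0}-f_c)^2\big).
\]
By \eqref{increments} and the orthogonality of martingale increments, the sum of
the right side over the triples is bounded uniformly in $J$. Hence, for large $T$,
some triple satisfies $\bP(|f_c-v|>3\delta)\le2\delta$. Then
$\bE|f_T-v|\le\bE|f_c-v|\le5\delta$, and the proposition follows. \qed

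\section{Asymptotics of the interval law: Proof of Theorem \ref{T2}}
\label{asymptotics}

We return to the original numbering of the levels. By the monotone density theorem
\cite[Section 1.7]{BGT}, condition (i) is equivalent to regular variation of $1-g$
at $0$ with index $\alpha$.

\subsection{Comparison with independent lengths}
For $m\le n$, let $\tilde\mu_{m,n}$ be the interval law at level $n$ of the process
started at level $m$ from i.i.d.\ lengths with law $\mu_m$. By \eqref{factor} with
$\varphi=1$, it is the sum over $k$ of the images $\tilde\mu^{k}$ of
$\pi_n\cdot\mu_m^{\otimes k}$ under addition of the lengths.

\begin{Lemma}\label{compare}
Assume $\beta_m\to0$. Then for every $K$, the total variation distance between
$\mu_n$ and $\tilde\mu_{m,n}$ tends to $0$ as $m\to\infty$, uniformly in
$d_m\le d_n\le Kd_m$.
\end{Lemma}

\begin{proof}
Let $\mu^k$ be the part of $\mu_n$ that comes from domains made of $k$ $m$-domains.
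Let $l$ and $r$ be the $\bbQ_m$-probabilities that the origin survives to level $n$
in the left and in the right subsystem. By stationarity, making the lengths
independent across the $k+1$ points $0,\dots,k$ changes their law by at most
$(k+1)\beta_m$. Hence separation gives
\[
\frac{\rho_n}{\rho_m}\,\mu^k=lr\,\tilde\mu^k+O(k\beta_m),\qquad
\frac{\rho_n}{\rho_m}=lr+O(\beta_m).
\]
By Lemma \ref{size}(i), $\|\mu^k-\tilde\mu^k\|\le C_Kk\beta_m$. Under $\nu_n$ the
mean of $k$ is $\rho_m/\rho_n\le C_K$. Both $\mu_n$ and $\tilde\mu_{m,n}$ have mass
$1$, so their distance is at most $C_K(k_0^2\beta_m+1/k_0)$ for every $k_0$.
\end{proof}

\subsection{Sufficiency}
Assume (i). By Theorem \ref{T1}, $\beta_n\to0$. So we can choose $m=m(n)\to\infty$
with $d_m/d_n\to0$ so slowly that $\|\mu_n-\tilde\mu_{m,n}\|\to0$.

We recall the one-epoch identity \cite[Theorems 2.13 and 2.14]{FMRT}. Independent
lengths with law $\mu'$ at level $m$ give independent lengths at level $m+1$, with
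a law $\mu''$ whose Laplace transform satisfies
\[
1-\hat\mu''(s)=(1-\hat\mu'(s))\exp\int_{[d_m,d_{m+1})}e^{-sx}\mu'(dx).
\]
The measure $\sum_k(\mu')^{*k}/k$ has Laplace transform $-\log(1-\hat\mu')$, and it
agrees with $\mu'$ on $[d_m,d_{m+1})$. So each epoch simply removes the active
range from this measure. Let $M_n$ be the image of $\sum_k\mu_m^{*k}/k$ under
division by $d_n$. We obtain
\begin{equation}\label{solution}
1-g_n(s)=\exp\Big\{-\int_{[1,\infty)}e^{-sx}M_n(dx)\Big\}+o(1).
\end{equation}
By Lemma \ref{conserve} and regular variation, for each $s>0$,
\[
\int e^{-sx}(1-e^{-x})M_n(dx)
=\log\frac{1-g_m((s+1)d_m/d_n)}{1-g_m(sd_m/d_n)}
\longrightarrow\alpha\log\frac{s+1}s .
\]
The limit is the same integral for the measure $\alpha\,dx/x$. By the continuity
theorem for Laplace transforms \cite[Section XIII.1]{Fe}, the finite measures
$e^{-sx}(1-e^{-x})M_n(dx)$ converge weakly to $e^{-sx}(1-e^{-x})\alpha\,dx/x$.
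Integrating $\one_{\{x\ge1\}}/(1-e^{-x})$ shows that \eqref{solution} converges to
the expression in \eqref{limit}. This proves (ii). The law of $k$ consecutive
lengths is within $k\beta_n$ of $\mu_n^{\otimes k}$, so (iii) holds too.

\subsection{Necessity and the survival probability}
Clearly (iii) implies (ii). Assume (ii). Then $g_n(t)\to\bbE e^{-tZ_\alpha}$
locally uniformly, and \eqref{limit} gives
$1-\bbE e^{-tZ_\alpha}\sim e^{\alpha\gamma}t^\alpha$ as $t\to0$. Fix $0<x<1$ and a
small $t_0$. For small $s$ there is $n$ with $t=sd_n\in[t_0/2,t_0]$, because
$d_{n+1}\le2d_n$. By Lemma \ref{conserve},
\[
\frac{1-g(xs)}{1-g(s)}=\big(1+O(\sqrt{t_0})\big)\frac{1-g_n(xt)}{1-g_n(t)} .
\]
Letting $s\to0$ and then $t_0\to0$ shows that the left side tends to $x^\alpha$.
This is (i). The same lemma gives
\[
\frac{\rho_n}{1-g(1/d_n)}=\big(1+O(\sqrt t)\big)
\frac{t^\alpha+o(1)}{1-\bbE e^{-tZ_\alpha}+o(1)}\qquad(n\to\infty),
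\]
and \eqref{density} follows as $t\to0$.

Finally suppose that $\kappa(s)\to0$. Fix $R\ge1$ and put $s=1/(Rd_n)$. By
\eqref{transport} and Lemma \ref{conserve},
\[
\rho_n\,\mu_n([d_n,Rd_n])\le\frac{\bbE[\ell;\ \ell\le1/s]}{d_n}
\le eR\,\kappa(s)(1-g(s))\le CR\,\kappa(s)\rho_n .
\]
So $X_1^{(n)}/d_n\to\infty$ in probability. \qed

\appendix

\section{A one-dependent initial law without universality: Proof of Theorem
\ref{T3}}\label{counter}

Let $Q=360$ and $B=2^{Q+3}$. Let $u_{i,n}$, for $i\in\mathbb Z$ and $n\ge1$, be
independent labels, uniform on $\{1,\dots,Q\}$. Put
\[
\epsilon_i=\sum_{n\ge1}2^{u_{i,n}}B^{-n}\in(0,1/4),\qquad
x_i=2i+\epsilon_i-\epsilon_0,\qquad d_n=2^{n-2}+\tfrac12 .
\]
The initial lengths are bounded, stationary and one-dependent. The epoch in which
$[x_i,x_j]$ is active depends only on $j-i$. Its exact length determines every
difference $2^{u_{j,n}}-2^{u_{i,n}}$, and hence the pair $(u_{i,n},u_{j,n})$
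whenever the two labels differ. So both of the following rules for epoch $n$ are
given by rates that depend only on the length.
\begin{enumerate}
\item[(A)] An active domain erases its left endpoint at rate $1$.
\item[(B)] An active domain erases the endpoint with the smaller $n$th label $u$,
at rate $Q^{-u}$. If the two labels are equal, it erases its left endpoint at rate
$Q^{-Q}$.
\end{enumerate}
Whichever rules were used before, the $n$th labels are independent of the set of
indices present at level $n$. Under (A), consecutive erased points require
monotone alarms. Under (B), a strict local maximum of the labels survives. So,
under both rules, the probability that $k$ given consecutive points are all erased
tends to $0$ as $k\to\infty$, uniformly in that set and in $n$. In particular
$\rho_n>0$ for all $n$.

Let $s_A$ and $s_B$ be the values of $s_n=\rho_{n+1}/\rho_n$ under the two rules.
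We define the HCP inductively, using in epoch $n$ a rule for which $|s_n-1/2|$ is
largest. Suppose, for a contradiction, that $X_1^{(n)}/d_n$ converges in law to
$Z_1$.

Let $X=X_1^{(n)}$, and let $X'$ be the length of the $(n+1)$-domain that contains
it. By mass transport,
\[
\bbQ_n[X;\ X'\le Rd_n]\le s_n\int(x\wedge Rd_n)\,\mu_{n+1}(dx)
\le\bbQ_n[X\wedge Rd_n].
\]
The variables $X'/d_n$ are tight by the bound on runs of erased points. Also
$d_{n+1}/d_n\to2$ and $\bbE Z_1=e^\gamma<\infty$. Dividing by $d_n$ and letting
$n\to\infty$, then $R\to\infty$, gives $s_n\to1/2$.

Now let $h_i$ be the $\bbQ_n$-probability that $i$ given consecutive domains are
active, with $h_0=1$. Under (A), the origin survives exactly when the maximal run
of active domains with decreasing alarms to its right has even length. Hence
$s_A=\sum_i(-1)^ih_i/i!$. By stationarity $h_i-h_{i+1}$ is nonincreasing, so
$h_4\ge h_2-2(h_2-h_3)$. Therefore
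\[
s_A\ge1-h_1+\frac{h_2}3+\frac{h_2-h_3}6+\frac{h_4}{30}
\ge1-h_1+\frac{h_2}3+\frac{h_2}{30}.
\]
Under (B), consider a point joined by an active domain to a neighbor with a larger
label. It survives only if this neighbor is erased before that domain rings, which
has probability at most $1/Q$. So a point adjacent to $i\in\{0,1,2\}$ active
domains survives with probability at most $1/(i+1)+2/Q$. The three cases have
probabilities $1-2h_1+h_2$, $2(h_1-h_2)$ and $h_2$. Thus
\[
s_B\le1-h_1+\frac{h_2}3+\frac2Q .
\]
By \eqref{limit}, $Z_1$ has density $1/x$ on $[1,2]$. So $h_1\to\log2$, and
$h_2\ge2h_1-1>1/3$ for large $n$. Then $s_A-s_B\ge1/180$, and our choice of rule
gives $|s_n-1/2|\ge1/360$. This contradicts $s_n\to1/2$. \qed

\section{Two combinatorial lemmas}\label{combinatorics}

\begin{proof}[Proof of Lemma \ref{rot}]
If the total length is less than $d_n$, all the terms vanish. Otherwise place
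$\bw$ on a circle, give alarms and directions to the arcs, and run the process up
to level $n$. At least one point survives, because a domain that covers the whole
circle does not ring before level $n$. A given point survives exactly when both
extreme points survive in the linear system obtained by cutting the circle there.
In that case the two systems have the same domains. Hence
\[
\sum_\sigma\pi_n^i(\sigma\bw)=i\cdot\text{Prob}(\text{the circle has $i$ domains
at level }n),
\]
and both bounds follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{merge}]
Give an independent alarm and direction to every nonempty subfamily of $\bw$,
according to its total length. For each order of $\bw$, the alarms of the
intervals realize the process for that order. So for (i) it suffices to find, for
almost every outcome, one order that merges into a single domain and keeps its
extreme points.

We build this order outward from $U$. At each stage there is one ordered
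\emph{main block}, initially $U$, and the other members are single. Consider the
earliest alarm among these. If it belongs to a single member, place that member
next to the main block, on the side for which it points at the block. If it
belongs to the main block, place any single member next to the block, on the side
to which the block points. In both cases the two are merged. The new block has its
alarm in a later epoch, since $d_{i+1}\le2d_i$ for all $i$.

In the order so obtained, the process performs exactly these mergers. They all
occur before level $n$, because single members are shorter than $d_n$. The final
block has length at least $d_n$ and does not ring before level $n$. This proves
(i).

For (ii), never choose $u$ when the main block rings. This is possible: if $u$ is
the only single member left, the main block has length at least $2|u|$, so $u$
rings first. With probability $q(|u|)$ the member $u$ points right. It is then
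placed to the left of the main block, and the order does not begin with $U$.
\end{proof}

\end{document}
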